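\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cnt}{cnt}
\DeclareMathOperator{\Av}{Av}

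\begin{document}

\title{Point counts of algebraic stacks over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sequences are the point counts of virtual algebraic stacks over a finite field. The only constraint, in every weight, is the Honda--Tate condition.
\end{abstract}

\maketitle

\section{Introduction}

In the letter to Serre that introduced motives (\cite[16 August 1964]{CS}), Grothendieck wrote down the homomorphism from the Grothendieck ring of varieties to that of motives, and asked how far it is from being bijective. Over a finite field, the surjectivity half of this question asks for a converse to the Weil conjectures: which sums $\sum c_\alpha \alpha^n$ of powers of Weil numbers can be obtained by counting points? Honda and Tate (\cite{honda}, \cite{tate}) found the sums that are traces of Frobenius on $H^1$ of an abelian variety, and there are partial analogues for $K3$ surfaces (\cite{taelman}, \cite{ito}). Honda's theorem also implies that every Weil number occurs, up to Tate twist, in the cohomology of some abelian variety (\cite[\S 2]{milne}, \cite{kahn}). The difficulty is to cancel the other eigenvalues that come with it. This is a problem even in weight one, since an abelian variety has $\prod(1-\alpha^n)$ points, rather than $\sum \alpha^n$.

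We give the complete answer when algebraic stacks are allowed, which amounts to allowing division by the orders of the groups $\mr{GL}_d(\F_{q^n})$. The result (Theorem \ref{main}) is unconditional, holds with integer coefficients, and requires no extension of the ground field. Under the Tate conjecture it says that every motive over $\F_q$ is a virtual stack. We do not settle the question as Grothendieck put it, for varieties alone: we do not know whether the division can be avoided. The proof shows that finite quotients of abelian varieties already account for all point counts, and in \S \ref{consequences} we show that the corresponding statement over $\CC$ is false, even for Hodge structures with complex multiplication.

The argument starts from the observation, used in \cite[\S 2]{milne}, that a Weil number of weight $N$ for $q$ has weight one for $q^N$. We apply it to infinitely many Tate twists at once, and recover the desired traces by interpolation. The interpolation lemma is a ring-theoretic relative of the fact that the point counts of an abelian variety determine its zeta function (\cite{kedlaya}, \cite{CK}). Even weights need one more ingredient, a quaternionic representation of a finite group on a supersingular Jacobian, of the kind exhibited by Serre in \cite{serre}.

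\section{Setup and statement of the theorem}

Fix a prime power $q=p^f$, and a prime $\ell \neq p$. A variety is a separated scheme of finite type over a field, and a stack is an algebraic stack of finite type with affine stabilizers. The number $\#\mc{X}(\F_{q^n})$ counts isomorphism classes of objects, each weighted by the inverse of the order of its automorphism group.

Our reference for the Grothendieck ring $K_0(\mr{Stck})$ of stacks over $\F_q$ is \cite{ekedahl}; its elements will be called virtual stacks. By \cite[Theorem 1.2]{ekedahl},\footnote{Ekedahl notes that this is implicit in work of Behrend--Dhillon, Joyce, and To\"en.} it is obtained from the Grothendieck ring of varieties by inverting the class $\LL$ of the affine line and the classes $\LL^j-1$ for $j \geq 1$.

\begin{notation}
\leavevmode
\begin{itemize}
\item $\Lambda$ is the ring $\Z[\LL^{\pm 1}, (\LL^j-1)^{-1} : j \geq 1]$.
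\item $\mc{F}$ is the ring of sequences $(x_n)_{n \geq 1}$ of rational numbers, with termwise operations. It is a $\Lambda$-algebra via $\LL \mapsto (q^n)_n$.
\item $\cnt \colon K_0(\mr{Stck}) \to \mc{F}$ is the homomorphism $\mc{X} \mapsto (\#\mc{X}(\F_{q^n}))_n$. Its image is the $\Lambda$-span of the point counts of varieties.
\item An \emph{abelian quotient} is a variety that becomes, over the algebraic closure, a disjoint union of quotients of abelian varieties by finite groups of automorphisms. The automorphisms need not fix the origin.
\end{itemize}
\end{notation}

A Weil number of weight $w \in \Z$ (for $q$) is an element $\alpha \in \Qb$ all of whose complex absolute values equal $q^{w/2}$, and such that $q^a \alpha$ is an algebraic integer for large $a$. For a place $v$ of $\Q(\alpha)$, define $\inv_v(\alpha) \in \Q/\Z$ by
\begin{equation}\label{inv}
\inv_v(\alpha)=
\begin{cases}
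\dfrac{v(\alpha)}{v(q)}\,[\Q(\alpha)_v : \Q_p] & \text{if $v \mid p$,}\\
w/2 & \text{if $v$ is real,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Let $m(\alpha)$ be the least positive integer that kills all the $\inv_v(\alpha)$. It depends only on the Galois orbit of $\alpha$, and $m(q\alpha)=m(\alpha)$.

We will use Honda--Tate theory in the following form (\cite[Th\'eor\`eme 1]{tate}). If $\beta$ is an algebraic integer and a Weil number of weight one, there is a simple abelian variety $A_\beta$ over $\F_q$ with Frobenius $\beta$. The algebra $\End^0(A_\beta)$ is a division algebra with center $\Q(\beta)$, local invariants $\inv_v(\beta)$, and degree $m(\beta)$. The eigenvalues of Frobenius on the rational Tate module $V_\ell A_\beta$ are the conjugates of $\beta$, each repeated $m(\beta)$ times.

\begin{defn}
A \emph{Weil sequence} is an element of $\mc{F}$ of the form
\[
x_n= \sum_\alpha c_\alpha \alpha^n,
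\]
a finite sum over Weil numbers of arbitrary weights, in which the $c_\alpha$ are integers that are constant on Galois orbits.\footnote{The sequence determines the $c_\alpha$, by linear independence of characters.} It is \emph{admissible} if $m(\alpha)$ divides $c_\alpha$ for every $\alpha$.
\end{defn}

The admissible sequences form a $\Z[\LL^{\pm 1}]$-module. As a group it is generated by the sequences
\[
T_\alpha= \left( m(\alpha) \Tr_{\Q(\alpha)/\Q}(\alpha^n) \right)_{n \geq 1},
\]
and $T_{q\alpha}= \LL \cdot T_\alpha$.

\begin{thm}\label{main}
A Weil sequence is the point count of a virtual stack over $\F_q$ if and only if it is admissible. More precisely, the following subsets of $\mc{F}$ are equal:
\begin{itemize}
\item the image of $\cnt \colon K_0(\mr{Stck}) \to \mc{F}$;
\item the $\Lambda$-span of the admissible sequences;
\item the $\Lambda$-span of the point counts of abelian quotients.
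\end{itemize}
\end{thm}

No prime number is invertible in $\Lambda$, and the theorem identifies the exact multiplicity with which each Galois orbit of Weil numbers can be isolated.

\section{Consequences and limits of the theorem}\label{consequences}

We begin by restating the theorem without Grothendieck rings.

\begin{cor}
For a Weil sequence $x$ the following are equivalent:
\begin{enumerate}
\item $x$ is admissible.
\item There are varieties $X$ and $Y$ over $\F_q$, and an integer $d$, such that for all $n \geq 1$,
\[
\#X(\F_{q^n})- \#Y(\F_{q^n})= \#\mr{GL}_d(\F_{q^n}) \cdot x_n.
\]
\item There are a stack $\mc{X}$ over $\F_q$, and integers $d$ and $e$, such that for all $n \geq 1$,
\[
\#\mc{X}(\F_{q^n})= x_n+ \frac{q^{en}}{\#\mr{GL}_d(\F_{q^n})}.
\]
\end{enumerate}
\end{cor}
\begin{proof}
Any product of factors $\LL$ and $\LL^j-1$ divides the class of $\mr{GL}_d$ in $\Z[\LL]$ once $d$ is large, so the theorem gives $(1) \Rightarrow (2)$. In (2) we may cut $Y$ into affine pieces, and so assume that it is closed in some $\mathbb{A}^e$. Then $\mc{X}= \left(X \sqcup (\mathbb{A}^e \setminus Y)\right) \times B\mr{GL}_d$ satisfies (3). The theorem also gives $(3) \Rightarrow (1)$.
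\end{proof}

\begin{eg}
If $q=p^2$, the sequence $2p^n$ is admissible, and it comes from a supersingular elliptic curve. The sequence $p^n$ is not the point count of any virtual stack.

If $q=p$, all the invariants \eqref{inv} at places above $p$ vanish. So over a prime field \emph{every} Weil sequence is the point count of a virtual stack, provided that $\pm p^{w/2}$ has even coefficient for each odd $w$. For instance, one may take the power sums of the roots of any monic integer polynomial, of any degree, whose roots all have absolute value $p$.
\end{eg}

Next we return to Grothendieck's question. Assume the Tate conjecture, in the form asserting that the orders of the poles of zeta functions are the ranks of the groups of cycles modulo numerical equivalence. Then the simple numerical motives over $\F_q$ correspond to the Galois orbits of Weil numbers, and their endomorphism algebras have the invariants \eqref{inv} (\cite[\S 2]{milne}). Taking traces of powers of Frobenius therefore identifies $K_0(\mr{Mot})$ with the group of admissible sequences, and it identifies Grothendieck's map with $\cnt$. We obtain:

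\begin{cor}
Under the Tate conjecture, the map
\[
K_0(\mr{Stck}) \to K_0(\mr{Mot}) \otimes_{\Z[\LL]} \Lambda
\]
is surjective over every finite field.
\end{cor}

The nearest complex analogues of motives over $\F_q$ are the polarizable Hodge structures of CM type, which all lie in the tensor category generated by abelian varieties. One might therefore expect abelian quotients to account for them too. They do not, whatever denominators in $\Z[\LL]$ are allowed. In the following statement $\LL= [\Q(-1)]$ and $\chi(X)= \sum (-1)^i [H^i(X, \Q)]$, both in the Grothendieck ring of polarizable rational Hodge structures.

\begin{prop}
There is a polarizable CM Hodge structure $V$, of weight $3$ and dimension $8$, such that for no non-zero polynomial $s$ with integer coefficients does $s(\LL)[V]$ lie in the $\Z[\LL]$-span of the classes $\chi(X)$ of complex abelian quotients.
\end{prop}
\begin{proof}
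Let $K$ be a CM field of degree $8$ whose Galois closure has the largest possible group, $(\Z/2)^4 \rtimes S_4$. Denote its embeddings into $\Qb \subset \CC$ by $\tau_1, \ldots, \tau_4, \bar{\tau}_1, \ldots, \bar{\tau}_4$. The permutation
\[
(\tau_1\, \tau_2\, \bar{\tau}_1\, \bar{\tau}_2)(\tau_3\, \tau_4\, \bar{\tau}_3\, \bar{\tau}_4)
\]
is a commutator in this group, because its second cycle is conjugate to the inverse of its first. Lift it to a commutator $\sigma \in \Gal(\Qb/\Q)$. Then $\sigma$ fixes every root of unity. Let $V=K$, with the $\tau_1$-eigenline of type $(3,0)$ and the eigenlines for $\tau_2, \tau_3, \tau_4$ of type $(2,1)$.

Let $W$ be any Hodge structure whose Mumford--Tate group is a torus. Its Hodge cocharacter is defined over $\Qb$ and commutes with its $\sigma$-conjugate, so the polynomial
\[
e(W)= \sum_{w,i,j} \dim \left( W^{i,w-i} \cap \sigma W^{j,w-j} \right) t^w x^i y^j
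\]
is additive and multiplicative in $W$. We have $e(\LL)= t^2xy$. In $e(V)$ the monomial $t^3x^2y^3$ occurs, since $\sigma \tau_1= \tau_2$, while $t^3x^3y^2$ does not, since $\sigma^{-1}\tau_1= \bar{\tau}_2$. Hence $e(s(\LL)[V])$ is not symmetric in $x$ and $y$.

Suppose that $s(\LL)[V]$ is a $\Z[\LL]$-combination of classes
\[
\chi(A_k/G_k)= \sum_i (-1)^i \left[ (\wedge^i H_k)^{G_k} \right], \qquad H_k= H^1(A_k, \Q).
\]
This relation holds in the representation ring of the Mumford--Tate group $M$ of $\Q(1) \oplus V \oplus \bigoplus_k H_k$. Every maximal torus of $M_{\RR}$ is $M(\RR)$-conjugate to one defined over $\Q$. So, as in Mumford's construction of CM points (\cite{mumford}), we may conjugate the homomorphism that defines these Hodge structures until it factors through a $\Q$-torus. This preserves the relation, the Hodge numbers, and the actions of the $G_k$. It does not change $V$ or $\Q(1)$, on which $M$ acts through a commutative quotient. We may thus apply $e$.

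Fix $k$. For $g \in G_k$ and a root of unity $\zeta$, let $a_{ij}(g, \zeta)$ be the dimension of the $\zeta$-eigenspace of $g$ on $H_k^{i,1-i} \cap \sigma H_k^{j,1-j}$. Then
\[
e\left(\chi(A_k/G_k)\right)= \frac{1}{|G_k|} \sum_g \prod_\zeta \prod_{i,j \in \{0,1\}} (1- \zeta t x^i y^j)^{a_{ij}(g,\zeta)}.
\]
Since $\sigma$ fixes $\zeta$, the $\zeta$-eigenspaces of $g$ on $H_k^{1,0}$ and on $\sigma H_k^{1,0}$ have the same dimension. That is, $a_{10}+a_{11}= a_{01}+a_{11}$. So $a_{10}=a_{01}$, and the right-hand side is symmetric in $x$ and $y$, a contradiction.
\end{proof}

\section{Proof of the theorem}

The necessity of admissibility comes from known results.

\begin{prop}\label{necessary}
The point count of a variety is admissible. A Weil sequence that lies in the $\Lambda$-span of the admissible sequences is admissible.
\end{prop}
\begin{proof}
The point count of a variety $X$ is a Weil sequence $\sum c_\alpha \alpha^n$, by the rationality of the zeta function and \cite{deligne}. The condition at the real places says that $c_\alpha$ is even when $\alpha= \pm q^{w/2}$ with $w$ odd. This is \cite[Theorem 3.3.1]{suh}; see also \cite[Corollary 1.10]{SZ} and the paragraph that follows it.

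For the places above $p$, we use rigid cohomology with compact supports. The groups $H^i_c(X)$ are finite-dimensional over $W(\F_q)[1/p]$ and carry a bijective semi-linear Frobenius $\varphi$, and $\#X(\F_{q^n})= \sum (-1)^i \Tr(\varphi^{fn} \mid H^i_c(X))$ (\cite{berthelot}, \cite{ELS}). Let $v \mid p$ be a place of $\Q(\alpha)$, and let $P_v$ be the minimal polynomial over $\Q_p$ of $\alpha \in \Q(\alpha)_v$. The generalized kernel of $P_v(\varphi^f)$ on $H^i_c(X)$ is stable under $\varphi$. On it, the characteristic polynomial of $\varphi^f$ has coefficients in $\Q_p$, so it is a power $P_v^{e_i}$. The determinant of $\varphi^f$ there is the norm to $\Q_p$ of the determinant of a matrix for $\varphi$, so its valuation is a multiple of $v(q)$. Thus $e_i \inv_v(\alpha)=0$, and $c_\alpha= \sum (-1)^i e_i$ kills $\inv_v(\alpha)$.

For the second claim, let $x= \sum c_\alpha \alpha^n$ be a Weil sequence with $s(\LL)x$ admissible for some monic $s$ of degree $d$. If $x$ is not admissible, choose $\alpha$ of maximal weight with $m(\alpha) \nmid c_\alpha$. The coefficient of $q^d\alpha$ in $s(\LL)x$ is $c_\alpha$ plus an integer combination of the $c_{q^j \alpha}$ with $j>0$. So it is not divisible by $m(\alpha)= m(q^d\alpha)$, a contradiction.
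\end{proof}

It remains to show that each $T_\alpha$ lies in the $\Lambda$-span of the point counts of abelian quotients. We prove two general lemmas, and then treat odd and even weights in turn. The first lemma is the only place where the elements $\LL^j-1$ have to be inverted.

\begin{lemma}\label{interpolation}
Let $R \subset S$ be commutative $\Lambda$-algebras, and let $P \in S[t]$ satisfy $P(0)=1$. Suppose that $P(\LL^a)^N \in R$ for infinitely many primes $N=2a+1$. Then $P \in R[t]$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the given set of primes. It is enough to treat the universal case, in which $S= \Lambda[c_1, \ldots, c_d]$ is a polynomial ring, $P= 1+ \sum c_j t^j$, and $R$ is generated over $\Lambda$ by the $P(\LL^a)^N$ with $N \in \Sigma$. We must prove that $R=S$.

Choose $d$ distinct primes $2a_i+1$ in $\Sigma$. The matrix $(\LL^{a_i j})_{1 \leq i,j \leq d}$ has determinant $\prod_i \LL^{a_i} \prod_{i<j} (\LL^{a_j}- \LL^{a_i})$, which is a unit of $\Lambda$. So the elements $P(\LL^{a_i})$ generate $S$ as a $\Lambda$-algebra. Each has a power in $R$, and hence $S$ is a finite $R$-module.

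By Nakayama's lemma, it now suffices to show that $k \to S \otimes_R k$ is surjective for every homomorphism from $R$ to an algebraically closed field $k$. As $S \otimes_R k$ is a finite $k$-algebra, this holds if it has at most one $k$-algebra homomorphism to $k[\epsilon]/(\epsilon^2)$. Let $\lambda \in k$ be the image of $\LL$. It is neither zero nor a root of unity, so its powers are distinct. A homomorphism as above is a polynomial $P_0+ \epsilon P_1$, with $P_0, P_1 \in k[t]$ and $P_0(0)=1$, for which the elements
\[
\left( P_0(\lambda^a)+ \epsilon P_1(\lambda^a) \right)^N, \qquad N \in \Sigma,
\]
take prescribed values in $k$. For all but finitely many $N$, both $N$ and $P_0(\lambda^a)$ are non-zero in $k$. For these $N$ we get $P_1(\lambda^a)=0$, and so $P_1=0$.

If $P_0'$ is a second solution, then $P_0'(\lambda^a)/P_0(\lambda^a)$ is an $N^{th}$ root of unity for almost all $N \in \Sigma$. It lies in the field generated by $\lambda$ and the coefficients of $P_0$ and $P_0'$. A finitely generated field has only finitely many roots of unity, and $N$ is prime, so the ratio is $1$ for large $N$. Hence $P_0'= P_0$.
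\end{proof}

To handle even weights we will have to count points equivariantly.

\begin{notation}\label{equivariant}
Let $\mc{G}$ be a finite \'etale group scheme over $\F_q$, let $G= \mc{G}(\Fb)$, and fix an even integer $r>0$ such that $\mc{G}$ is constant over $\F_{q^r}$.
\begin{itemize}
\item $F$ is the $q$-power Frobenius, and $\Omega= G \rtimes F^{\Z}$, with $\deg(gF^n)=n$. We write $\Omega_N$ for the subgroup of elements whose degree is divisible by $N$.
\item If $X$ is a $\mc{G}$-variety over $\F_{q^N}$, then $\Omega_N$ acts on $X(\Fb)$. For $h \in \Omega_N$ of positive degree, $\nu_X(h)$ is the (finite) number of fixed points of $h$.
\item $\mc{F}(\Omega)$ is the ring of $\Q$-valued functions on the elements of $\Omega$ of positive degree. It is a $\Lambda$-algebra via $\LL(h)= q^{\deg h}$.
\item $R(\Omega) \subset \mc{F}(\Omega)$ is the $\Lambda$-span of the functions $\nu_{Y/H}$. Here $Y$ is a $\mc{G}$-variety over $\F_q$ that is geometrically a disjoint union of abelian varieties, and $H$ is a finite group acting on $Y$ over $\F_q$ and commuting with $\mc{G}$. This span is a $\Lambda$-subalgebra.
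\item $\Sigma$ is the infinite set of primes $N \equiv 1 \pmod{r|G|}$. For $N \in \Sigma$ we always write $N= 2a+1$.
\end{itemize}
When $\mc{G}$ is trivial, $\mc{F}(\Omega)= \mc{F}$, and $R(\Omega)$ is contained in the $\Lambda$-span of the point counts of abelian quotients.
\end{notation}

The element $F^r$ is central in $\Omega$ and generates a subgroup of index $r|G|$. So $h^{r|G|}$ is a power of $F$ for every $h \in \Omega$, and comparing degrees gives
\begin{equation}\label{power}
h^N= h \cdot F^{2a \deg h} \qquad (N \in \Sigma).
\end{equation}
Suppose that $\mc{G}$ acts on an abelian variety $B$ by group automorphisms. An element $h$ of positive degree then acts by an endomorphism with zero differential, so that
\begin{equation}\label{det}
\nu_B(h)= \deg(1-h)= \det(1-h \mid V_\ell B).
\end{equation}

The second lemma brings point counts over $\F_{q^N}$ down to $\F_q$.

\begin{lemma}\label{descent}
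Let $N \in \Sigma$, and let $B$ be an abelian variety over $\F_{q^N}$ with an action of $\mc{G}$. Then the function $h \mapsto \nu_B(h^N)$ belongs to $R(\Omega)$.
\end{lemma}
\begin{proof}
Let $\Res B$ be the Weil restriction of $B$ to $\F_q$. For a $\mc{G}$-variety $Y$ over $\F_{q^N}$, let $\Ind Y$ be the same scheme regarded as a variety over $\F_q$. On geometric points these operations are coinduction and induction from $\Omega_N$ to $\Omega$. Since $F^{N-1}$ is central, elements of $\Omega_N$ that are conjugate in $\Omega$ are already conjugate in $\Omega_N$. As $N$ is prime, it follows that
\[
\nu_{\Res B}(h)=
\begin{cases}
\nu_B(h^N) & \text{if $h \notin \Omega_N$,}\\
\nu_B(h)^N & \text{if $h \in \Omega_N$,}
\end{cases}
\qquad
\nu_{\Ind Y}(h)=
\begin{cases}
0 & \text{if $h \notin \Omega_N$,}\\
N \nu_Y(h) & \text{if $h \in \Omega_N$.}
\end{cases}
\]
So only the values on $\Omega_N$ need to be corrected.

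Let $h \in \Omega_N$. For the cyclic subgroup $C_N \subset S_N$, Burnside's lemma gives
\[
N \nu_{B^N/C_N}(h)= \nu_B(h)^N+ (N-1)\nu_B(h^N).
\]
We also have the usual identity
\[
\sum_{k \geq 0} \nu_{B^k/S_k}(h)\, t^k= \exp \Big( \sum_{j \geq 1} \nu_B(h^j)\, t^j/j \Big).
\]
By Newton's formulas there are therefore integers $n_\lambda$, independent of $h$, such that $\nu_B(h^N)= \sum_\lambda n_\lambda \nu_{B^N/S_\lambda}(h)$, where $S_\lambda$ runs over the Young subgroups of $S_N$. Combining these formulas, we find that
\[
\nu_B(h^N)= \nu_{\Res B}(h)- \nu_{\Ind(B^N)/C_N}(h)+ \sum_\lambda n_\lambda\, \nu_{\Ind(B^N)/S_\lambda}(h)
\]
for every $h \in \Omega$ of positive degree. Each term on the right lies in $R(\Omega)$.
\end{proof}

\begin{prop}\label{odd}
If $\alpha$ has odd weight, then $T_\alpha$ lies in the $\Lambda$-span of the point counts of abelian quotients.
\end{prop}
\begin{proof}
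Multiplying by a power of $q$, we may assume that $\alpha$ has weight one (it need not be integral). Take $\mc{G}$ trivial and $r=2$, and put $m= m(\alpha)$. Define $P \in \mc{F}[t]$ by
\[
P(t)_n= \prod_{\alpha'} (1- \alpha'^{\,n} t)^m,
\]
the product being over the conjugates $\alpha'$ of $\alpha$.

For large $N \in \Sigma$, the number $\beta= q^a \alpha$ is an algebraic integer, and it has weight one for $q^N$. Relative to $q^N$, its invariant at a place $v \mid p$ is
\[
\frac{1}{N} \left( \frac{v(\alpha)}{v(q)}+ a \right) [\Q(\alpha)_v: \Q_p],
\]
and its real invariants are those of $\alpha$. All of these are killed by $Nm$. So some power $B$ of the abelian variety $A_\beta$ over $\F_{q^N}$ has each conjugate of $\beta$ as a Frobenius eigenvalue exactly $Nm$ times. By \eqref{det}, the function $h \mapsto \nu_B(h^N)$ is $P(\LL^a)^N$.

By Lemmas \ref{descent} and \ref{interpolation}, all the coefficients of $P$ lie in $R(\Omega)$. The coefficient of $t$ is $-T_\alpha$.
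\end{proof}

For $\alpha$ of even weight, the same construction would involve only even exponents $N$, and for these the proof of Lemma \ref{interpolation} breaks down in characteristic $2$. We will instead make the weight odd by tensoring with a supersingular abelian variety, and at the end remove that factor by taking invariants under a finite group.

\begin{lemma}\label{supersingular}
There are an abelian variety $E$ over $\F_q$, a finite \'etale group scheme $\mc{G}$ acting on $E$ by group automorphisms, and an integer $r$ as in Notation \ref{equivariant}, with the following properties. Write $V= V_\ell E$ and $b= \dim V$.
\begin{enumerate}
\item $(V \otimes V)^G$ is a line, on which $F$ acts by $q$.
\item $F^r$ acts on $E$ as multiplication by $q^{r/2}$.
\item $D= \End^0(E_{\Fb})$ is a central simple $\Q$-algebra of degree $b$, with invariant $1/2$ at $p$ and at $\infty$, and $0$ elsewhere.
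\end{enumerate}
\end{lemma}
\begin{proof}
For odd $p$, let $E$ be the Jacobian of the curve $y^p-y= x^2$, of genus $(p-1)/2$. Let $G$ consist of the automorphisms
\[
(x,y) \mapsto (cx,\, c^2y+d), \qquad c^2 \in \F_p^\times,\ d \in \F_p.
\]
This group is stable under Frobenius, so it defines a group scheme $\mc{G}$. The quotient of the curve by the translations $y \mapsto y+d$ is rational, so the translations have no invariants in $V$. Their $p-1$ non-trivial characters are permuted transitively by $G$, and $\dim V= p-1$. Hence $V$ is absolutely irreducible under $G$.

For $p=2$, let $E$ be the elliptic curve $y^2+y= x^3$, and let $\mc{G}$ be its automorphism group scheme. Then $G$ is non-abelian of order $24$ and acts faithfully on the plane $V$, which is again absolutely irreducible.

In both cases $G$ preserves the Weil pairing of the principal polarization, and $F$ multiplies it by $q$. This gives (1), by Schur's lemma. The injection $D \otimes \Q_\ell \to \End(V)$ is surjective, since $G$ spans $\End(V)$, so $D$ is central simple of degree $b$ over $\Q$. A power of $F$ that commutes with $G$ therefore acts as a rational number. Passing to a further power, we obtain (2). The invariants of $D$ are then given by \eqref{inv}, applied over $\F_{q^r}$.
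\end{proof}

From now on $E$, $\mc{G}$, and $r$ are as in the lemma, and $u \colon \Omega \to D^\times$ denotes the action on $E$. The next step is to twist $E$ by a Weil number, keeping the action of $\mc{G}$.

\begin{lemma}\label{twist}
Let $\alpha$ have weight zero, and put $K= \Q(\alpha)$ and $m= m(\alpha)$. For all large $N \in \Sigma$ there is an abelian variety $B$ over $\F_{q^N}$, on which $\mc{G}$ acts by group automorphisms, such that
\[
V_\ell B \cong (V \otimes_{\Q} K)^{\oplus Nm}
\]
as representations of $\Omega_N$. Here an element $h$ of degree $Nn$ acts on $V \otimes_\Q K$ by $u(h) \otimes \alpha^n$.
\end{lemma}
\begin{proof}
Put $D_K= D \otimes_\Q K$ and $\Phi= u(F)^N \otimes \alpha \in D_K$. Then
\[
\beta= \Phi^r= q^{r/2}(q^a \alpha)^r
\]
lies in $K$. For large $N$ it is an algebraic integer, and it has weight one for $q^{Nr}$. We first work over $\F_{q^{Nr}}$, then descend to $\F_{q^N}$, and finally make the action of $\mc{G}$ integral.

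Let $A_\beta$ be the simple abelian variety over $\F_{q^{Nr}}$ attached to $\beta$. Let $\Delta= \End^0(A_\beta)$, of degree $\delta$ over $\Q(\beta)$. At a place $v \mid p$ of $K$, the algebras $\Delta \otimes_{\Q(\beta)} K$ and $D_K$ have invariants
\[
\left( \frac{1}{2}+ \frac{v(\alpha)}{N v(q)} \right) [K_v: \Q_p] \qquad \text{and} \qquad \frac{1}{2} [K_v: \Q_p].
\]
Both have invariant $1/2$ at the real places of $K$, and $0$ at the remaining places. Thus the central simple $K$-algebra $D_K \otimes_{\Q(\beta)} \Delta^{op}$, of degree $b\delta$, has Brauer class killed by $Nm$. Over a number field the index equals the order in the Brauer group, so this algebra has a module of dimension $b\delta Nm$ over $K$. As a right vector space over $\Delta$, the module has dimension $s= bNm[K:\Q(\beta)]/\delta$. We obtain a homomorphism of $\Q(\beta)$-algebras
\[
D_K \to M_s(\Delta)= \End^0(B'), \qquad B'= A_\beta^s.
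\]
The Frobenius of $B'$ is $\Phi^r$, and $2 \dim B'= s\delta [\Q(\beta):\Q]= bNm[K:\Q]$. The Tate module of an abelian variety with an action of $K$ is free over $K \otimes \Q_\ell$, and $D \otimes \Q_\ell= \End(V)$. So $V_\ell B' \cong (V \otimes_\Q K)^{\oplus Nm}$ as modules over $D_K \otimes \Q_\ell$.

Next let $B''$ be the Weil restriction of $B'$ to $\F_{q^N}$. Its Frobenius $\pi$ commutes with $\Phi$, and $\pi^r= \Phi^r$. Let $B_0 \subset B''$ be the abelian subvariety cut out by the idempotent $\frac{1}{r} \sum_{i=0}^{r-1} (\pi \Phi^{-1})^i$. The space $V_\ell B''$ is the direct sum of the Tate modules of the $r$ conjugates of $B'$. These summands are permuted cyclically by $\pi\Phi^{-1}$, whose $r^{th}$ power is the identity. Its fixed space $V_\ell B_0$ therefore projects isomorphically onto $V_\ell B'$. So over $\F_{q^{Nr}}$ the projection $B_0 \to B'$ is an isogeny, and it carries $\pi$ to $\Phi$. Transporting the action of $D_K$ along it, we get a homomorphism
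\[
\rho \colon \Omega_N \to \End^0(B_{0, \Fb})^\times, \qquad h \mapsto u(h) \otimes \alpha^{\deg(h)/N},
\]
which sends $F^N$ to the Frobenius of $B_0$.

Finally, choose an integer $c>0$ such that every $c\rho(g)$, for $g \in G$, is an endomorphism. Let $C$ be the abelian variety over $\F_{q^N}$ of maps from $\mc{G}$ to $B_0$. Geometrically it is the product of copies of $B_0$ indexed by $G$, and $\mc{G}$ acts on it by right translation. The homomorphism
\[
\iota \colon B_0 \to C, \qquad z \mapsto \left( g \mapsto c\rho(g)z \right),
\]
has finite kernel. It commutes with Frobenius, since $\rho(g)\rho(F^N)= \rho(F^N)\rho(F^{-N}gF^N)$, and so it is defined over $\F_{q^N}$. It is $G$-equivariant on rational Tate modules, so its image $B$ is stable under $\mc{G}$. Then $V_\ell B \cong V_\ell B_0$ is the required representation of $\Omega_N$.
\end{proof}

Together with Propositions \ref{necessary} and \ref{odd}, the following result proves Theorem \ref{main}.

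\begin{prop}
If $\alpha$ has even weight, then $T_\alpha$ lies in the $\Lambda$-span of the point counts of abelian quotients.
\end{prop}
\begin{proof}
We may assume that $\alpha$ has weight zero. With the notation of Lemma \ref{twist}, define $P \in \mc{F}(\Omega)[t]$ by
\[
P(t)(h)= \det \left( 1- t \cdot u(h) \otimes \alpha^{\deg h} \mid V \otimes_\Q K \right)^m.
\]
Its coefficients are rational because $u(h)$ has a rational characteristic polynomial. Let $N \in \Sigma$ be large, and let $B$ be given by Lemma \ref{twist}. By \eqref{power} and Lemma \ref{supersingular}(2), we have $u(h^N)= q^{a \deg h} u(h)$. So \eqref{det} shows that the function $h \mapsto \nu_B(h^N)$ is $P(\LL^a)^N$.

By Lemmas \ref{descent} and \ref{interpolation}, the coefficients of $P$ lie in $R(\Omega)$. In particular, $R(\Omega)$ contains the function
\[
\theta_\alpha(h)= \Tr(h \mid V) \cdot m \Tr_{K/\Q}(\alpha^{\deg h}).
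\]
Taking $\alpha=1$, it also contains $\theta_1(h)= \Tr(h \mid V)$, and hence it contains the product $\theta_1 \theta_\alpha$.

Now apply the $\Lambda$-linear map
\[
\Av \colon \mc{F}(\Omega) \to \mc{F}, \qquad \Av(\theta)_n= \frac{1}{|G|} \sum_{g \in G} \theta(gF^n).
\]
By Burnside's lemma it sends $\nu_{Y/H}$ to the point count of $Y/(H \times \mc{G})$. So it carries $R(\Omega)$ into the $\Lambda$-span of the point counts of abelian quotients. By Lemma \ref{supersingular}(1),
\[
\Av(\theta_1 \theta_\alpha)_n= \Tr \left( F^n \mid (V \otimes V)^G \right) \cdot m \Tr_{K/\Q}(\alpha^n)= q^n \cdot m \Tr_{K/\Q}(\alpha^n).
\]
Thus $T_\alpha= \LL^{-1} \Av(\theta_1 \theta_\alpha)$ lies in that span.
\end{proof}

\begin{thebibliography}{ELS93}

\bibitem[Ber97]{berthelot} P. Berthelot, \emph{Finitude et puret\'e cohomologique en cohomologie rigide}, Invent. Math. \textbf{128} (1997), 329--377.

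\bibitem[CK26]{CK} S. Chidambaram and T. Keller, \emph{Point counts of abelian varieties over finite fields determining their zeta function}, arXiv:2606.28989.

\bibitem[CS01]{CS} P. Colmez and J.-P. Serre (eds.), \emph{Correspondance Grothendieck--Serre}, Documents Math\'ematiques 2, Soc. Math. France, 2001.

\bibitem[Del80]{deligne} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Eke09]{ekedahl} T. Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.

\bibitem[ELS93]{ELS} J.-Y. \'Etesse and B. Le Stum, \emph{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents. I}, Math. Ann. \textbf{296} (1993), 557--576.

\bibitem[Hon68]{honda} T. Honda, \emph{Isogeny classes of abelian varieties over finite fields}, J. Math. Soc. Japan \textbf{20} (1968), 83--95.

\bibitem[Ito19]{ito} K. Ito, \emph{Unconditional construction of $K3$ surfaces over finite fields with given $L$-function in large characteristic}, Manuscripta Math. \textbf{159} (2019), 281--300.

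\bibitem[Kah02]{kahn} B. Kahn, \emph{Number of points of function fields over finite fields}, arXiv:math/0210202.

\bibitem[Ked06]{kedlaya} K. Kedlaya, \emph{Quantum computation of zeta functions of curves}, Comput. Complexity \textbf{15} (2006), 1--19.

\bibitem[Mil94]{milne} J. S. Milne, \emph{Motives over finite fields}, Motives (Seattle, 1991), Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 401--459.

\bibitem[Mum69]{mumford} D. Mumford, \emph{A note of Shimura's paper ``Discontinuous groups and abelian varieties''}, Math. Ann. \textbf{181} (1969), 345--351.

\bibitem[Ser60]{serre} J.-P. Serre, \emph{Sur la rationalit\'e des repr\'esentations d'Artin}, Ann. of Math. \textbf{72} (1960), 405--420.

\bibitem[Suh12]{suh} J. Suh, \emph{Symmetry and parity in Frobenius action on cohomology}, Compos. Math. \textbf{148} (2012), 295--303.

\bibitem[SZ16]{SZ} S. Sun and W. Zheng, \emph{Parity and symmetry in intersection and ordinary cohomology}, Algebra Number Theory \textbf{10} (2016), 235--307.

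\bibitem[Tae16]{taelman} L. Taelman, \emph{$K3$ surfaces over finite fields with given $L$-function}, Algebra Number Theory \textbf{10} (2016), 1133--1146.

\bibitem[Tat71]{tate} J. Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T. Honda)}, S\'eminaire Bourbaki 1968/69, Exp. 352, Lecture Notes in Math. 179, Springer, 1971, 95--110.

\end{thebibliography}

\end{document}
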